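\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{Martin boundary and Euclidean boundary for elliptic operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider uniformly elliptic divergence form operators on a bounded domain satisfying the capacity density condition. No quantitative connectivity is assumed. We determine the largest number of minimal Martin boundary points that such an operator can have over a given Euclidean boundary point. It is the largest number of quasihyperbolic quasi-geodesic rays that end at this point, advance at a common pace and separate fast enough. We then give a geometric condition that is necessary and sufficient for the Martin boundary of every such operator to be the Euclidean boundary. In both results, operators with a scalar coefficient are already extremal.
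\end{abstract}

\section{Introduction}

Let $D$ be a bounded domain in $\R^d$, $d\ge2$. Let $\A$ be the class of operators $Au=\dv(a\nabla u)$, where $a$ is a measurable symmetric matrix with $\Lambda^{-1}I\le a\le\Lambda I$ for some $\Lambda$ depending on $A$. We call $A$ \emph{scalar} if $a(x)$ is a multiple of $I$. Each $A\in\A$ has its own Martin boundary $\partial_MD$, and our aim is to describe how this boundary lies over $\partial D$.

The question is basic for the Dirichlet problem. Klimsiak \cite{Kl} showed that on an arbitrary bounded open set the trace of an $H^1$ function belongs to $L^2(\partial_MD)$, taken with respect to harmonic measure. This space contains $L^2(\partial D)$, in general strictly. When the two agree, every variational solution is the Perron solution of a problem with data on $\partial D$. One therefore wants to know, from the shape of $D$, how many Martin points lie over a point of $\partial D$, and when $\partial_MD=\partial D$.

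These problems go back to Martin \cite{Ma}. The two boundaries coincide for Lipschitz domains \cite{HW,CFMS}, for NTA and uniform domains \cite{JK,Ai}, and for some domains slightly rougher than Lipschitz \cite{BB}. Ancona \cite{An2} identified the Martin boundary of coercive operators under Gromov hyperbolicity. In a John domain, finitely many minimal points lie over each boundary point \cite{AHL,An3}. For the Laplacian in Denjoy and sectorial domains there are integral tests for their number \cite{Be,CS}. These results give sufficient conditions or treat special configurations, and we know of no general necessary and sufficient condition. The number of minimal points is not even a quasiconformal invariant \cite{Se}. For this reason we pose the problems for the whole class $\A$, and we show that they then have purely metric answers.

Put $\rho(x)=\dist(x,\partial D)$ and let $k(x,y)=\inf\int_\gamma ds/\rho$ be the quasihyperbolic distance. A finite or infinite sequence $(x_n)$ in $D$ is an \emph{$L$-chain}, $L\ge1$, if
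\[
k(x_n,x_{n+1})\le L,\qquad |n-n'|\le L(1+k(x_n,x_{n'})).
\]
Thus a chain is a discrete quasi-geodesic. An \emph{$N$-fork at $\xi\in\partial D$} consists of $N$ infinite $L$-chains $(x^i_n)_{n\ge0}$, for some $L$, which converge to $\xi$ in the Euclidean metric and satisfy, for $i\ne j$,
\begin{equation}\label{fork}
|n-n'|\le L(1+k(x^i_n,x^j_{n'})),\qquad \sum_{n}e^{-Lk(x^i_n,x^j_n)}<\infty .
\end{equation}
We call $D$ a \emph{visibility domain} if for all $L$ and $\varepsilon>0$ some compact subset of $D$ meets every finite $L$-chain whose ends are at Euclidean distance at least $\varepsilon$. For geodesics this notion was studied in \cite{AP}.

Our only assumption is that $D$ is \emph{thick}: for some $\sigma>d-2$ and $c>0$, the Hausdorff content satisfies
\begin{equation}\label{thick}
\mathcal H^\sigma_\infty(\overline B(\xi,r)\setminus D)\ge cr^\sigma,\qquad \xi\in\partial D,\quad 0<r<\operatorname{diam}D.
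\end{equation}
By the self-improvement theorem of Lewis \cite{Le}, this is the capacity density condition. It implies Hardy's inequality \cite{An1,Le}
\begin{equation}\label{hardy}
\int_Df^2\rho^{-2}\,dx\le C\int_D|\nabla f|^2\,dx,\qquad f\in H^1_0(D).
\end{equation}
A minimal Martin point has \emph{pole} $\xi\in\partial D$ if the diffusion conditioned to exit at that Martin point converges a.s.\ to $\xi$ in the Euclidean metric. Let $\Delta^A(\xi)$ be the set of minimal points with pole $\xi$. We say that the Martin boundary of $A$ is \emph{Euclidean} if the identity of $D$ extends to a homeomorphism of $\overline D$ onto the Martin compactification, and all Martin boundary points are minimal.

Our first main result (Theorem \ref{count}) is that, for thick $D$ and every $\xi\in\partial D$,
\[
\sup_{A\in\A}\#\Delta^A(\xi)=\sup\{N:\text{ there is an $N$-fork at }\xi\},
\]
with both sides read in $\{0,1,\dots,\infty\}$. The second (Theorem \ref{euclid}) is that
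\begin{center}
\emph{the Martin boundary of every $A\in\A$ is Euclidean if and only if\\ $D$ is a visibility domain with no $2$-fork.}
\end{center}
Both statements remain true if only scalar operators are allowed. The upper bound in the first and the sufficiency in the second need only \eqref{hardy}. We do not treat domains for which \eqref{hardy} fails.

In Sections \ref{s2} and \ref{s3} we obtain forks by straightening the paths of conditioned diffusions. The use of a strict supersolution comes from Ancona \cite{An2}. Playing exponential tails of path lengths against Harnack's inequality is also the method of \cite{GGPY}. The converse is harder, because an operator in $\A$ cannot kill mass inside $D$. In Section \ref{s4} we build a forest that drains the mass to the boundary without creating shortcuts between prescribed points. This gives a scalar operator whose Green function decays between those points at any desired exponential rate. In Section \ref{s5} we insert fast channels along a fork. Competing channels are a known source of instability \cite{Ly}. Lemma \ref{branch} is a simple variant of the estimates of accessible boundary in \cite{Az}, whose link with Hardy's inequality appears in \cite{KL}. The counting in Lemma \ref{short} was suggested by Olshanskii's lemma on hyperbolic polygons \cite{Ol}. Section \ref{s6} contains the main theorems.

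\section{Chains and conditioned diffusions}\label{s2}

Fix $x_0\in D$ and write $B_x=B(x,\rho(x)/8)$. Constants $c,C>0$ may depend on the data fixed so far, but not on running points or indices. We write $\asymp$ for two-sided comparability and $(\cdot,\cdot)$ for the product in $L^2(D)$. The space $(D,k)$ is proper and geodesic, and
\begin{equation}\label{qh}
|\log\rho(x)-\log\rho(y)|\le k(x,y),\qquad |x-y|\le(e^{k(x,y)}-1)\rho(x)
\end{equation}
(see \cite{GO}). Also $k(x,y)\le-\log(1-t)$ if $|x-y|\le t\rho(x)$ and $t<1$. By the Whitney decomposition, a $k$-ball of radius $R$ is covered by $Ce^{CR}$ $k$-balls of radius one.

We use the standard interior estimates and the Green function bounds in balls \cite{GT,LSW}. In particular, positive solutions of $Au+Vu=0$ with $|V|\le C\rho^{-2}$ satisfy Harnack's inequality
\begin{equation}\label{harnack}
|\log u(x)-\log u(y)|\le C(1+k(x,y)).
\end{equation}
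The Green function $G(\cdot,y)$ of $A$ satisfies it outside $B(y,\rho(y)/2)$, uniformly in $y$.

Let $K(x,y)=G(x,y)/G(x_0,y)$, let $X$ be the diffusion of $A$ killed on leaving $D$, and let $P^h_x$ be its $h$-transform. We recall two facts of Martin theory \cite{KW,CW}. First, a positive harmonic function $h$ with $h(x_0)=1$ equals $\int K(\cdot,\eta)\mu(d\eta)$ for a probability $\mu$ on the minimal points, and $P^h_{x_0}=\int P^{K(\cdot,\eta)}_{x_0}\mu(d\eta)$. Hence, if the $h$-process converges a.s.\ to $\xi$, then $\mu$ is carried by $\Delta^A(\xi)$. Second, for minimal $\eta$ the $K(\cdot,\eta)$-process converges to $\eta$ in the Martin topology, its invariant events are trivial, and $K(X_t,\eta')/K(X_t,\eta)\to0$ for every other minimal $\eta'$.

Put $\tau_0=0$ and $Z_n=X_{\tau_n}$, where $\tau_{n+1}$ is the first exit time after $\tau_n$ from $B(Z_n,\rho(Z_n)/2)$. Then $k(Z_n,Z_{n+1})\le1$. For harmonic $h$, the times $\tau_n$ increase to the lifetime under $P^h$, and $X$ converges to $\xi\in\partial D$ if and only if $Z$ does.

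\begin{lemma}\label{walk}
Assume \eqref{hardy} and let $A\in\A$. There are $\epsilon_0>0$ and a positive function $s$ satisfying \eqref{harnack} with the following properties. Let $h>0$ be harmonic, $h(x_0)=1$, and put $b=\log(h/s)$.
\begin{enumerate}
\item[\rm(i)] $P^h_x\big(b(Z_n)\le b(x)+\epsilon_0n-R\text{ for some }n\big)\le e^{-R}$. The same holds for $h=G(\cdot,y)$, with $n$ restricted to $n\le T:=\min\{n:k(Z_n,y)\le2\}$.
\item[\rm(ii)] $\sum_n\rho(Z_n)^d<\infty$ $P^h_{x_0}$-a.s.
\item[\rm(iii)] $E^h_{x_0}\sum_n\inf_{B_{Z_n}}f\le C\int_DG(x_0,z)h(z)f(z)\rho(z)^{-2}dz$ for Borel $f\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\epsilon>0$ the operator $A+\epsilon\rho^{-2}$ is coercive. By exhaustion and Harnack's inequality it has a positive solution $s$. Since $E_x\tau_1\ge c\rho(x)^2$,
\[
E_xs(Z_1)=s(x)-\epsilon E_x\int_0^{\tau_1}(s\rho^{-2})(X_t)\,dt\le e^{-\epsilon_0}s(x).
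\]
So $\exp(\epsilon_0n-b(Z_n))$ is a $P^h$-supermartingale (stopped at $T$ in the second case), and the maximal inequality gives (i).

On a $k$-ball of radius one, $b$ has bounded oscillation. So $Z$, started in such a ball, is in it at time $n$ with probability at most $Ce^{-\epsilon_0n}$. The expected number of visits to the ball is therefore bounded. Summing over a maximal $1$-separated set bounds $E^h_{x_0}\sum\rho(Z_n)^d$ by $C|D|$, which gives (ii).

The lower bound for the Green function of a ball gives $E^h_x\int_0^{\tau_1}(f\rho^{-2})(X_t)dt\ge c\inf_{B_x}f$. Summing over the steps gives (iii).
\end{proof}

The next lemma turns a path that is quasi-geodesic up to errors $\ell_n$ into a chain.

\begin{lemma}\label{straight}
Let $(z_n)$ be a finite or infinite sequence with $k(z_n,z_{n+1})\le1$. Suppose that $C_0\ge1$, $\ell_n\ge1$ and
\[
n'-n\le C_0(k(z_n,z_{n'})+\ell_n),\qquad n\le n'.
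\]
Then there is a $5C_0$-chain $(y_p)$ with the same ends (infinite if $(z_n)$ is), and a nondecreasing map $p\mapsto n(p)$ taking each value $n$ at most $\ell_n$ times, such that
\[
k(y_p,z_{n(p)})\le\ell_{n(p)}/4,\qquad q-p\le n(q)-n(p)+\ell_{n(q)}\quad(p\le q).
\]
\end{lemma}

\begin{proof}
Put $J=5C_0$. From $n$ we allow a step to $n+1$ at cost $1$, or a jump to any $n'>n$ at cost $Jr$, where $r=\lfloor k(z_n,z_{n'})\rfloor+1$. Choose a cheapest route from the first index to the last. Each of its jumps satisfies $Jr\le n'-n\le C_0(r+\ell_n)$, so $r\le\ell_n/4$ and $n'-n\le2C_0\ell_n$. In the infinite case, a diagonal argument therefore gives an infinite route whose finite parts are all cheapest.

Replace each jump by $r$ equal steps along a geodesic. This defines $(y_p)$. Let $n(p)$ be the last index of the route reached at or before $y_p$. The assertions on $n(p)$ are immediate.

Let $p<q$. Extend the piece from $y_p$ to $y_q$ by $r_1$ steps backward and $r_2$ steps forward, to the nearest points of the route. The added steps belong to jumps, so the extended piece costs at least $J(r_1+r_2)+q-p$. A single jump between its ends costs at most $J(r_1+r_2+k(y_p,y_q)+1)$. Hence $q-p\le J(1+k(y_p,y_q))$.
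\end{proof}

\section{From minimal functions to forks}\label{s3}

In this section we assume \eqref{hardy} and fix $A\in\A$.

\begin{proposition}\label{upper}
If $\#\Delta^A(\xi)\ge N$, then there is an $N$-fork at $\xi$.
\end{proposition}

\begin{proof}
Let $h_1,\dots,h_N$ be distinct minimal functions with pole $\xi$ and $h_i(x_0)=1$. Put $h=N^{-1}\sum h_i$, $u_i=h_i/(Nh)$ and $b=\log(h/s)$. Then $P^h_{x_0}$ is the average of the $P^{h_i}_{x_0}$, and $u_i(Z_n)\to1$ under $P^{h_i}_{x_0}$. The open sets $D_i=\{u_i>1/2\}$ are disjoint. Let
\[
\kappa(x)=k\Big(x,D\setminus\bigcup_iD_i\Big),\qquad \ell=\min(\kappa,\log^+(1/\rho)),
\]
where $\kappa=\infty$ if $N=1$. The function $\ell$ is $1$-Lipschitz for $k$, and
\begin{equation}\label{sep}
k(x,y)\ge\ell(x)+\ell(y),\qquad x\in D_i,\ y\in D_j,\ i\ne j.
\end{equation}

\emph{Step 1. For some $C_2$ we have $\sum_ne^{-C_2\ell(Z_n)}<\infty$ $P^h_{x_0}$-a.s.} By Lemma \ref{walk}(ii) it suffices to prove this with $\kappa$ in place of $\ell$, for $N\ge2$. We have $\dv(h^2a\nabla u_i)=0$. So the positive function $hu_i(1-u_i)$ is superharmonic with Riesz density $2h\,a\nabla u_i\cdot\nabla u_i$, and $\int G(x_0,\cdot)h|\nabla u_i|^2<\infty$. Put
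\[
f(x)=\int_De^{-C_1k(x,z)}|\nabla u_i(z)|^2\rho(z)^{2-d}\,dz .
\]
For large $C_1$, \eqref{harnack} and the exponential bound on the growth of $k$-balls give
\[
\int_{D\setminus B(x_0,\rho(x_0)/2)}G(x_0,\cdot)hf\rho^{-2}\le C\int_DG(x_0,\cdot)h|\nabla u_i|^2<\infty .
\]
Since $\log f$ is Lipschitz for $k$, the omitted ball also contributes a finite amount. Lemma \ref{walk}(iii) gives $\sum f(Z_n)<\infty$ a.s.

If $u_i(x)\ge3/4$, then $u_i$ drops by $1/4$ along a geodesic of length $\kappa(x)$ from $x$. So it oscillates by at least $c/(1+\kappa(x))$ in some ball $B_z$ centred on this geodesic. By the local maximum estimate and Poincar\'e's inequality,
\[
\rho(z)^{2-d}\int_{B(z,\rho(z)/4)}|\nabla u_i|^2\ge c(1+\kappa(x))^{-2}.
\]
Thus $f(x)\ge ce^{-(C_1+2)\kappa(x)}$. This proves the claim under each $P^{h_i}_{x_0}$.

\emph{Step 2.} Let $F_n$ be the event that
\begin{equation}\label{speed}
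b(Z_{n'})\ge b(Z_n)+\epsilon_0(n'-n)-C_2\ell(Z_n)\quad\text{for all }n'\ge n
\end{equation}
fails. By Lemma \ref{walk}(i), its $P^h_{x_0}$-probability given $Z_0,\dots,Z_n$ is at most $e^{-C_2\ell(Z_n)}$. So for every $R$ the events $F_n\cap\{\sum_{m\le n}e^{-C_2\ell(Z_m)}\le R\}$ have summable probabilities. By Step 1, \eqref{speed} holds a.s.\ for all large $n$.

For each $i$, take a typical path under $P^{h_i}_{x_0}$ and discard an initial part. We obtain a sequence $(z_n)$ in $D_i$ that tends to $\xi$ and satisfies \eqref{speed}, $\ell(z_n)\ge1$ and $\sum e^{-C_2\ell(z_n)}<\infty$.

\emph{Step 3.} By \eqref{speed} and \eqref{harnack}, Lemma \ref{straight} applies with $\ell_n=\ell(z_n)$. The resulting chain $(y_p)$ stays in $D_i$, and $\ell(y_p)\asymp\ell(z_{n(p)})$. By \eqref{qh}, $|y_p-z_{n(p)}|\le\rho(z_{n(p)})^{3/4}$, so $y_p\to\xi$. Moreover, for large $C_3$, we have $\sum e^{-C_3\ell(y_p)}<\infty$ and
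\[
b(y_q)\ge b(y_p)+\epsilon_0(q-p)-C_3\ell(y_p)-C_3\ell(y_q),\qquad p\le q .
\]
Put $t_p=\inf_{q\ge p}[b(y_q)+C_3\ell(y_q)-\epsilon_0(q-p)]$. Then $|t_p-b(y_p)|\le C_3\ell(y_p)$. Since $b+C_3\ell$ has bounded increments along the chain, $\epsilon_0\le t_{p+1}-t_p\le C$.

Fix $n_0$ larger than $t_0$ for all $i$, and let $x^i_n$ be the first $y_p$ with $t_p\ge n+n_0$. Then $(x^i_n)$ is a chain tending to $\xi$, $\sum_ne^{-C_3\ell(x^i_n)}<\infty$, and $|b(x^i_n)-n|\le C\ell(x^i_n)$. Together with \eqref{harnack} and \eqref{sep}, the last two properties give \eqref{fork}.
\end{proof}

\begin{proposition}\label{visible}
Let $D$ be a visibility domain. If $y_j\to\xi\in\partial D$ and $K(\cdot,y_j)\to u$, then the $u$-process converges a.s.\ to $\xi$.
\end{proposition}

\begin{proof}
Fix $R,\varepsilon>0$ and consider the $G(\cdot,y)$-process started at $x_0$, with $k(x_0,y)>2$. It ends at $y$, so $T<\infty$. Apply Lemma \ref{walk}(i) at each time $n$, with $R+2\log(n+1)$ in place of $R$. By \eqref{harnack}, with probability at least $1-2e^{-R}$,
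\[
n'-n\le C_0(k(Z_n,Z_{n'})+\ell_n)\quad(n\le n'\le T),\qquad \ell_n=1+R+2\log(n+1),
\]
where $C_0$ does not depend on $y$ or $R$. In particular $k(x_0,Z_m)\ge m/C_0-1-R$ for $m\le T$.

By Lemma \ref{straight}, $Z_n$ and $Z_T$ are then joined by a $5C_0$-chain whose $k$-distance from $x_0$ is at least $\inf_{m\ge n}(m/C_0-1-R-\ell_m/4)$. This tends to infinity with $n$. By visibility there is $n_1=n_1(R,\varepsilon)$ such that $|Z_n-Z_T|<\varepsilon$ for $n_1\le n\le T$. Also $|Z_T-y|\le e^2\rho(y)$.

For fixed $n$ and large $j$, the law of $(Z_0,\dots,Z_n)$ for $y=y_j$ has density $K(Z_n,y_j)$ with respect to its unconditioned law. These densities converge uniformly to $u(Z_n)$. Hence
\[
P^u_{x_0}\big(|Z_n-\xi|\le2\varepsilon\text{ for all }n\ge n_1\big)\ge1-2e^{-R}.
\]
Since $R$ and $\varepsilon$ are arbitrary, the result follows.
\end{proof}

\section{Operators with rapidly decaying Green function}\label{s4}

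In this section $D$ is thick. Decreasing $\sigma$, we may assume that $d-2<\sigma<d-1$. We fix a nonempty countable family $(x_\alpha)$ in $D$ of \emph{linear growth}:
\begin{equation}\label{linear}
\#\{\alpha:k(x,x_\alpha)\le R\}\le C(1+R),\qquad x\in D,\ R>0 .
\end{equation}
We write $\rho_\alpha=\rho(x_\alpha)$, $B_\alpha=B_{x_\alpha}$ and $k_{\alpha\beta}=k(x_\alpha,x_\beta)$. For $0<\lambda\le1/100$ put
\[
\Phi(z)=\sum_\alpha e^{-\lambda k(z,x_\alpha)}\Big(1+\frac{|z-x_\alpha|}{\rho(z)}\Big)^{-d-1}.
\]
Then $\Phi$ is bounded, $\Phi(x_\alpha)\ge1$, and $\log\Phi$ is Lipschitz for $k$.

\begin{lemma}\label{branch}
There are $c,C>0$, independent of $\lambda$, with the following property. For $x\in D$ and $r=\rho(x)$ there is a $100\lambda r$-separated set $E(x)\subset\{\rho=\lambda r\}$ with at least $c\lambda^{-\sigma}-C$ points, such that each $e\in E(x)$ satisfies $\Phi(e)\le\Phi(x)/2$ and is joined to $x$ by a polygonal line of length at most $3r$ in $\overline B(x,2r)\cap\{\rho\ge\lambda r\}$.
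\end{lemma}

\begin{proof}
Frostman's lemma gives a probability $\mu$ on $\overline B(x,2r)\setminus D$ with $\mu(B(z,t))\le C(t/r)^\sigma$. For $y\in B(x,r/4)$ and $\zeta\in\operatorname{supp}\mu$, take the first point of the segment $[y,\zeta]$ at which $\rho=\lambda r$. It is joined to $x$ through $y$ by a line of the required kind. Let $E'$ be a maximal $100\lambda r$-separated set of such points.

Every segment $[y,\zeta]$ meets $B(e,100\lambda r)$ for some $e\in E'$. For fixed $e$ and $\zeta$, the proportion of $y$ for which this happens is at most $C\min(1,(\lambda r/|e-\zeta|)^{d-1})$. Since $\sigma<d-1$, the $\mu$-integral of this quantity is at most $C\lambda^\sigma$. Hence $\#E'\ge c\lambda^{-\sigma}$.

For $e\in E'$ we have $k(x,e)\le3/\lambda$, so $e^{-\lambda k(e,x_\alpha)}\le Ce^{-\lambda k(x,x_\alpha)}$. Also
\[
\sum_{e\in E'}\Big(1+\frac{|e-x_\alpha|}{\lambda r}\Big)^{-d-1}\le C\Big(1+\frac{|x-x_\alpha|}{r}\Big)^{-d-1}.
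\]
This follows from separation if $|x-x_\alpha|\le4r$, and from $\#E'\le C\lambda^{-d}$ otherwise. Thus $\sum_{E'}\Phi\le C\Phi(x)$. It remains to discard the at most $2C$ points with $\Phi(e)>\Phi(x)/2$.
\end{proof}

We now construct a forest. Put $r_j=\lambda^j\max_D\rho$. We define $100r_j$-separated sets $\N_j\subset\{\rho=r_j\}$, the \emph{nodes} of generation $j$, starting from $\N_0=\emptyset$.

Given $\N_j$, let $Y_j$ be a maximal $r_j/2$-separated subset of $\{\rho=r_j\}$. Choose points $e(y)\in E(y)$, $y\in Y_j$, one after another, so that they are $100r_{j+1}$-separated. This is possible for small $\lambda$, because the earlier choices exclude a number of points of $E(y)$ bounded in terms of $d$ only. The points $e(y)$ with $k(e(y),\N_j)>6/\lambda+3$ are the \emph{roots} of generation $j+1$. The \emph{children} of $x\in\N_j$ are the points of $E(x)$ at distance at least $100r_{j+1}$ from all the $e(y)$. Again only boundedly many points are excluded. Since $\sigma>d-2$, we can fix $\lambda$ so small that every node has at least $2\lambda^{2-d}$ children. Let $\N_{j+1}$ consist of these roots and children. It is $100r_{j+1}$-separated. From now on constants may depend on $\lambda$.

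Let $C_x$ be the union of the lines joining a node $x$ to its children. A \emph{tree} is the union of the $C_x$ over a root and all its descendants. Let $\T$ be the union of the trees. We note three facts.
\begin{itemize}
\item The descendants of a node $x$ lie in $B(x,3\rho(x))$.
\item $k(\cdot,\T)$ is bounded. Indeed, moving towards a nearest boundary point brings any point to some $\{\rho=r_j\}$ within $k$-distance $\log(1/\lambda)$. From there the distance to some $e(y)$, and hence to a node, is bounded.
\item Distinct trees are at $k$-distance greater than $3$. To see this, let $x\in\N_j$ and $x'\in\N_{j'}$ lie in distinct trees, with $j\le j'$. If $j'\ge j+2$, the values of $\rho$ on $C_x$ and $C_{x'}$ differ by a factor of at least $33$. If $j'=j$, or if $j'=j+1$ and $x'$ is a child, then $\dist(C_x,C_{x'})\ge95r_j$, while $\rho\le3r_j$ on $C_x$. In these cases \eqref{qh} applies. If $j'=j+1$ and $x'$ is a root, then $k(x,x')>6/\lambda+3$, and $C_x$, $C_{x'}$ lie within $k$-distance $3/\lambda$ of $x$, $x'$.
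\end{itemize}
Put $U=\bigcup_{z\in\T}B(z,\rho(z)/4)$.

\begin{lemma}\label{treehardy}
For $f\in C_c^\infty(D)$ we have $\int_Uf^2\rho^{-2}\le C\int_U|\nabla f|^2$.
\end{lemma}

\begin{proof}
For $x\in\N_j$, let $f_x$ be the mean of $f$ on $B_x$. Let $U_x=\bigcup_{z\in C_x}B(z,\rho(z)/4)$ and $I_x=\int_{U_x}|\nabla f|^2$. The $U_x$ are John domains of diameter comparable to $r_j$, with uniform constants and bounded overlap. By Poincar\'e's inequality,
\[
\int_{U_x}|f-f_x|^2\rho^{-2}+r_j^{d-2}\sum_{x'}|f_{x'}-f_x|^2\le CI_x,
\]
where $x'$ runs over the children of $x$. Averaging $f_x^2\le\frac32f_{x'}^2+3|f_x-f_{x'}|^2$ over the at least $2\lambda^{2-d}$ children gives
\[
r_j^{d-2}f_x^2\le\tfrac34\sum_{x'}r_{j+1}^{d-2}f_{x'}^2+CI_x .
\]
Only finitely many $f_x$ are nonzero. Summing and absorbing, we get $\sum_x\rho(x)^{d-2}f_x^2\le C\sum_xI_x$, and the lemma follows.
\end{proof}

Let $\chi=\min(1,(2k(\cdot,\T)-1)^+)$ and $k'(x,y)=\inf\int_\gamma\chi\,ds/\rho$. Travel along a tree is free for $k'$. We show that this does not shorten distances between the $x_\alpha$ by more than a constant factor.

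\begin{lemma}\label{short}
For all $\alpha,\beta$ and $z\in D$,
\[
\log\Big(1+\frac{|z-x_\alpha|}{\rho_\alpha}\Big)\le C(1+k'(x_\alpha,z)),\qquad k_{\alpha\beta}\le C(1+k'(x_\alpha,x_\beta)).
\]
\end{lemma}

\begin{proof}
Take a curve from $x_\alpha$ to $z$ of $k'$-length at most $n=1+k'(x_\alpha,z)$. The closed $1$-neighbourhoods of the trees are more than $1$ apart, and $\chi=1$ outside them. So the curve meets at most $n+1$ of them. Taking them in order, replace the part from first entrance to last exit by a passage to a nearby node, a simple path of nodes in that tree, and a passage to the exit point.

We obtain a sequence from $x_\alpha$ to $z$ made of at most $Cn$ \emph{free steps} of $k$-length at most $1/2$, and of \emph{rides} in distinct trees. A ride is an ascending run (from child to parent) followed by a descending run, either of which may be empty. Call a term \emph{special} if it is not interior to a run. There are at most $Cn$ special terms. Consecutive special terms $p,p'$ satisfy
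\begin{equation}\label{special}
|p-p'|\le3\max(\rho(p),\rho(p')).
\end{equation}

Let $x\in\N_j$ be interior to a run. Say that $x$ \emph{sees} a special term $p$ if $|p-x|\le10r_j$ and $\rho(p)\le r_j$. Call $x$ \emph{light} if the sum of $\rho(p)/r_j$ over the terms it sees is less than $1/10$. A special term is seen by at most one node of each generation, so it contributes at most $2$ to all these sums together. Hence at most $Cn$ terms are not light nodes.

\emph{Claim: if $x\in\N_j$ is light and lies on an ascending run, then $\rho<r_j$ at all earlier terms.} It suffices to show that $x$ sees every earlier special term. It sees the start of its own run, which is within $3r_j$ of $x$. Suppose that it sees all special terms from there back to $p_1$, and let $p_2$ be the preceding one. By lightness and \eqref{special}, $\rho(p_1)<r_j/10$ and $|p_1-x|<4r_j$.

If $p_2$ is joined to $p_1$ by a free step or is a descendant of $p_1$, then $\rho(p_2)\le2\rho(p_1)<r_j$. Otherwise $p_2$ is an ancestor of $p_1$ on an earlier ride. If its generation were at most $j$, then $p_1$ would have an ancestor in $\N_j$ within $7r_j$ of $x$. By separation this ancestor would be $x$, which is impossible because the rides use distinct trees. So $\rho(p_2)<r_j$ in all cases. By \eqref{special}, $x$ sees $p_2$. This proves the claim.

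Symmetrically, all terms after a light descending node have smaller $\rho$ than that node. So no light descending node precedes a light ascending one. Follow the sequence up to the last light ascending node. At each step arriving at such a node, $\Phi$ at least doubles. At each of the at most $Cn$ other steps it changes by a bounded factor. Since $\Phi(x_\alpha)\ge1$ and $\Phi$ is bounded, there are at most $Cn$ light ascending nodes.

Thus $\rho$ increases in at most $Cn$ steps, and $\rho\le e^{Cn}\rho_\alpha$ along the sequence. With \eqref{special} this gives the first inequality. If $z=x_\beta$, the same argument applied to the reversed sequence bounds the number of light descending nodes. The sequence then has at most $Cn$ steps, each of bounded $k$-length. This gives the second inequality.
\end{proof}

Put $\nu_\alpha=\rho_\alpha^{-(d+2)/2}\mathbf 1_{B_\alpha}$, so that $\|\rho\nu_\alpha\|_2\asymp1$.

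\begin{proposition}\label{base}
For every $M>0$ there is a scalar operator $A_0=\dv(w^2\nabla)\in\A$ such that, with $G_0$ its Green operator and $g_\alpha=G_0\nu_\alpha$,
\begin{equation}\label{decay}
\int_D\Big(1+\frac{|z-x_\alpha|}{\rho_\alpha}\Big)^Mg_\alpha(z)g_\beta(z)\rho(z)^{-2}\,dz\le Ce^{-Mk_{\alpha\beta}}.
\end{equation}
In particular $H_0(\alpha,\beta):=(\nu_\alpha,g_\beta)\le Ce^{-Mk_{\alpha\beta}}$.
\end{proposition}

\begin{proof}
For $t\ge1$, exhaustion gives a solution $0\le w\le1$ of
\[
-\Delta w+t^2\rho^{-2}w=t^2\rho^{-2}\mathbf 1_U\quad\text{in }D.
\]
If $z\in U$, then $U$ fills a fixed fraction of $B(z,\rho(z)/2t)$. After this ball is rescaled to the unit ball, the potential lies between two absolute constants. Hence $w\ge c$ on $U$, with $c$ independent of $t$. Since $k(\cdot,\T)$ is bounded, the weak Harnack inequality gives $\inf_Dw>0$. So $A_0\in\A$.

Put $\E_0(f)=\int w^2|\nabla f|^2$. For compactly supported Lipschitz $f$,
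\[
\E_0(f)=\int|\nabla(wf)|^2+\int f^2w\Delta w\ge t^2\int w(w-\mathbf 1_U)f^2\rho^{-2}.
\]
With Lemma \ref{treehardy} this gives $\int w^2f^2\rho^{-2}\le C\E_0(f)$, with $C$ independent of $t$. Now apply the same inequality to $\chi f$, which vanishes on $U$. Since $|\nabla\chi|\le2/\rho$,
\begin{equation}\label{big}
t^2\int w^2\chi^2f^2\rho^{-2}\le\E_0(\chi f)\le C_4\E_0(f),
\end{equation}
with $C_4$ independent of $t$. By density, \eqref{big} holds on $H^1_0(D)$.

We finish by Agmon's method \cite{Ag}. Given $M'\ge1$, take $t\ge1$ with $t^2\ge2C_4M'^2$. Let $\phi=M'\min(k'(x_\alpha,\cdot),R)$, so that $|\nabla\phi|\le M'\chi/\rho$. Testing the equation for $g_\alpha$ with $e^{2\phi}g_\alpha$ and using \eqref{big}, we get
\[
\E_0(e^\phi g_\alpha)=(\nu_\alpha,e^{2\phi}g_\alpha)+\int w^2|\nabla\phi|^2e^{2\phi}g_\alpha^2\le C\|e^\phi g_\alpha/\rho\|_2+\tfrac12\E_0(e^\phi g_\alpha).
\]
By Hardy's inequality, and letting $R\to\infty$, we obtain $\|e^{M'k'(x_\alpha,\cdot)}g_\alpha/\rho\|_2\le C$. The constant in Lemma \ref{short} does not depend on $t$. So, for $M'$ large, that lemma and the Cauchy--Schwarz inequality give \eqref{decay}. Finally, $g_\alpha\ge c\rho_\alpha^{(2-d)/2}$ on $B_\alpha$, so $\nu_\alpha\le Cg_\alpha\rho^{-2}$. This gives the last assertion.
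\end{proof}

\section{From forks to minimal functions}\label{s5}

We continue to assume that $D$ is thick.

\begin{definition}
A \emph{skeleton} is an infinite family $(x_\alpha)$ in $D$, with heights $n_\alpha\in\{0,1,\dots\}$ and a partition into $N$ \emph{strands}, such that for some $L\ge1$:
\begin{enumerate}
\item[(S1)] exactly one index $o$ has height $0$, and every other $\alpha$ has a predecessor $\alpha^-$ of height $n_\alpha-1$ with $k_{\alpha\alpha^-}\le L$;
\item[(S2)] $|n_\alpha-n_\beta|\le L(1+k_{\alpha\beta})$ for all $\alpha,\beta$;
\item[(S3)] within a strand, the heights are distinct and $k_{\alpha\beta}\le L|n_\alpha-n_\beta|$.
\end{enumerate}
\end{definition}

A skeleton satisfies \eqref{linear}. Fix one, put $\theta=L(d+N)$, take any $M\ge L(\theta+1)$, and let $A_0$ be given by Proposition \ref{base}. We shall add a potential to $A_0$ that opens a channel along the skeleton. We then remove the potential by a bounded change of the unknown.

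We use the following local estimate. Suppose that $-(A_0+p)v=\nu_\beta$, where $0\le p\le C\rho^{-2}$, $v\ge g_\beta$ and $\|v/\rho\|_2\le C$. Then
\begin{equation}\label{local}
v\asymp\rho_\alpha^{(2-d)/2}(\nu_\alpha,v)\quad\text{on }B_\alpha .
\end{equation}
For $k_{\alpha\beta}\ge2$ this is Harnack's inequality. For $k_{\alpha\beta}<2$ both sides are comparable to $\rho_\alpha^{(2-d)/2}$, by the local maximum estimate and the lower bound for $g_\beta$.

Define
\[
g=\sum_\alpha e^{-\theta n_\alpha}g_\alpha\in H^1_0(D),\qquad q_\alpha=e^{-\theta n_\alpha}\nu_\alpha/g,\qquad q=\sum_{\alpha\ne o}q_\alpha .
\]
Then $-(A_0+q)g=\nu_o$. By \eqref{local}, (S2) and the bound for $H_0$,
\begin{equation}\label{g}
g\asymp e^{-\theta n_\alpha}\rho_\alpha^{(2-d)/2}\ \text{ on }B_\alpha,\qquad q_\alpha\asymp\rho_\alpha^{-2}\mathbf 1_{B_\alpha}.
\end{equation}

\begin{lemma}\label{coercive}
There is $c>0$ such that $\int qf^2\le(1-c)\E_0(f)$ for $f\in H^1_0(D)$.
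\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(D)$ and $F=f/g$. Integration by parts gives
\[
\E_0(f)-\int qf^2=\int w^2g^2|\nabla F|^2+\int\nu_ogF^2=:I .
\]
Put $m_\alpha=e^{-\theta n_\alpha}(|B_\alpha|^{-1}\int_{B_\alpha}F^2)^{1/2}$. Let $W_\alpha$ be the union of the balls $B_z$ along a geodesic from $x_\alpha$ to $x_{\alpha^-}$. These sets have bounded overlap, and $g\ge ce^{-\theta n_\alpha}\rho_\alpha^{(2-d)/2}$ on $W_\alpha$. Poincar\'e's inequality gives
\[
m_\alpha\le e^{-\theta}m_{\alpha^-}+C\|g\nabla F\|_{L^2(W_\alpha)}.
\]
Take the maximum over the at most $N$ indices of each height, and then the $\ell^2$ norm over the heights. Since $m_o^2\le CI$, we get $\sum m_\alpha^2\le CI$. By \eqref{g}, $\int qf^2\le C\sum m_\alpha^2\le CI$, which proves the lemma.
\end{proof}

For $0\le p\le q$, the operator $A_0+p$ therefore has the Green operator $G_p=\sum_{j\ge0}(G_0p)^jG_0$, which increases with $p$. Put $H_p(\alpha,\beta)=(\nu_\alpha,G_p\nu_\beta)$ and $H=H_q$. These kernels are symmetric and bounded, and $H_p(\alpha,\alpha)\ge c$. By \eqref{local} and \eqref{g},
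\begin{equation}\label{transfer}
q_\alpha G_p\nu_\beta\asymp H_p(\alpha,\beta)\nu_\alpha .
\end{equation}
This converts resolvent identities into inequalities between the kernels.

\begin{lemma}\label{H}
$H(\alpha,\beta)\le Ce^{-\theta|n_\alpha-n_\beta|}$ and $H(\alpha,\beta)\le Ce^{-dk_{\alpha\beta}}$.
\end{lemma}

\begin{proof}
On $B_\beta$ we have $G_q\nu_\beta\le Ce^{\theta n_\beta}g$. By the maximum principle this holds on $D$. Pairing with $\nu_\alpha$ and using symmetry gives the first bound. By (S3), it implies $H(\gamma,\gamma')\le Ce^{-(d+N)k_{\gamma\gamma'}}$ within a strand.

For the second bound we add the strands one at a time, starting from $H_0$. Suppose that $H_p(\alpha,\beta)\le Ce^{-\mu k_{\alpha\beta}}$ with $1\le\mu\le d+N$, and let $p'$ be the part of $q$ coming from the next strand. Then
\[
G_{p+p'}=G_p+G_pp'G_p+G_pp'G_{p+p'}p'G_p .
\]
By \eqref{transfer}, the last term contributes at most
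\[
C\sum_{\gamma,\gamma'}e^{-\mu(k_{\alpha\gamma}+k_{\gamma\gamma'}+k_{\gamma'\beta})}\le Ce^{-(\mu-1)k_{\alpha\beta}},
\]
where $\gamma,\gamma'$ run over that strand and we used \eqref{linear}. The middle term is estimated in the same way. So each strand lowers the exponent by one, and after $N$ strands it equals $d$.
\end{proof}

Let $\varphi=1+\sum_{\beta\ne o}G_qq_\beta$. By \eqref{qh}, \eqref{local} and Lemma \ref{H}, on $B_\alpha$ we have
\[
\varphi\le1+C\sum_\beta(\rho_\beta/\rho_\alpha)^{(d-2)/2}e^{-dk_{\alpha\beta}}\le C .
\]
The partial sums of the series lie in $H^1_0(D)$ and are $A_0$-harmonic off $\bigcup B_\alpha$. So $1\le\varphi\le C$ on all of $D$ by the maximum principle, and $(A_0+q)\varphi=0$. Hence
\begin{equation}\label{A}
A:=\dv(w^2\varphi^2\nabla)\in\A,\qquad Au=\varphi\,(A_0+q)(\varphi u).
\end{equation}
The Green function of this scalar operator is $G(x,y)=G_q(x,y)/(\varphi(x)\varphi(y))$.

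Put $v_\alpha=e^{\theta n_\alpha}G_q\nu_\alpha$ and
\begin{equation}\label{Q}
Q(\alpha,\beta)=e^{-\theta n_\beta}(\nu_\beta,v_\alpha)=e^{\theta(n_\alpha-n_\beta)}H(\alpha,\beta)\le Ce^{-2\theta(n_\beta-n_\alpha)^+}.
\end{equation}

\begin{lemma}\label{limit}
Every sequence of indices with $n_\alpha\to\infty$ has a subsequence along which $v_\alpha$ converges locally uniformly to a function $v>0$ with $A(v/\varphi)=0$. Moreover, there are $c,R>0$ such that for each $n\ge1$ the function
\[
V(\beta)=e^{-\theta n_\beta}(\nu_\beta,v)=\lim Q(\alpha,\beta)
\]
satisfies $V(\beta)\ge c$ for some $\beta$ with $n\le n_\beta\le n+R$.
\end{lemma}

\begin{proof}
Since $g=G_q\nu_o$, \eqref{g} gives $(\nu_o,v_\alpha)\asymp1$. The first assertion follows from Harnack's inequality.

Let $1\le n\le n_\alpha$ and $p=\sum_{n_\beta\ge n}q_\beta$. Then $-(A_0+p)g=\sum_{n_\gamma<n}e^{-\theta n_\gamma}\nu_\gamma$ and $G_p=G_0+G_ppG_0$. Pairing $g$ with $\nu_\alpha$ and using \eqref{transfer}, we get
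\[
e^{-\theta n_\alpha}\le C\sum_{n_\beta\ge n>n_\gamma}H(\alpha,\beta)H_0(\beta,\gamma)e^{-\theta n_\gamma}.
\]
By (S2), $H_0(\beta,\gamma)\le Ce^{-(\theta+1)(n_\beta-n_\gamma)}$. Hence $\sum_{n_\beta\ge n}e^{n-n_\beta}Q(\alpha,\beta)\ge c$. Since $Q$ is bounded, the terms with $n_\beta>n+R$ contribute at most $c/2$ for a fixed large $R$. Passing to the limit in the remaining finite sum proves the lemma.
\end{proof}

\begin{proposition}\label{lower}
If there is an $N$-fork at $\xi$, then $\#\Delta^A(\xi)\ge N$ for some scalar $A\in\A$.
\end{proposition}

\begin{proof}
Take the chains of the fork as strands, with height $n$, and delete $x^i_0$ for $i\ge2$. After enlarging $L$, this is a skeleton. By \eqref{fork}, both $|n-n'|$ and $k(x^i_n,x^j_n)$ are at most $C(1+k(x^i_n,x^j_{n'}))$. So we can choose $M$ so large that
\begin{equation}\label{cross}
\sum e^{-(M-\theta L)k_{\gamma\gamma'}}<\infty,
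\end{equation}
where the sum is over all pairs $\gamma,\gamma'$ in different strands. Let $A$ be given by \eqref{A}. Let $v^i$ and $V^i$ be limits from Lemma \ref{limit} taken along strand $i$.

\emph{The $v^i$ are linearly independent.} Let $p$ be the part of $q$ coming from strand $i$. We have $G_q=G_p+G_p(q-p)G_q$ and $G_p=G_0+G_ppG_0$. For $\alpha$ in strand $i$ and $\beta$ outside it, \eqref{transfer} gives
\[
H(\alpha,\beta)\le C\sum_{\gamma,\gamma'}H(\alpha,\gamma)H_0(\gamma,\gamma')H(\gamma',\beta),
\]
where $\gamma$ runs over strand $i$ and $\gamma'$ over the other strands. By \eqref{Q} and (S2),
\[
V^i(\beta)\le C\sum_{\gamma,\gamma'}e^{-(M-\theta L)k_{\gamma\gamma'}}e^{-2\theta(n_\beta-n_{\gamma'})^+}.
\]
By \eqref{cross} and dominated convergence, $V^i\to0$ along every strand other than $i$. By Lemma \ref{limit}, $V^i$ does not tend to $0$ along strand $i$. This proves independence.

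\emph{The $v^i/\varphi$-process converges to $\xi$.} From $G_q=G_0+G_0qG_q$, \eqref{transfer} and \eqref{Q} we get $v^i\le C\sum_\beta e^{\theta n_\beta}g_\beta$. Let $F=\{z\in D:|z-\xi|\ge\varepsilon\}$. By \eqref{decay} and (S2),
\[
\int_Fgv^i\rho^{-2}\le C\sum_{\alpha,\beta}e^{\theta(n_\beta-n_\alpha)}\int_Fg_\alpha g_\beta\rho^{-2}\le C\sum_\alpha\Big(1+\frac{\dist(x_\alpha,F)}{\rho_\alpha}\Big)^{-M}.
\]
The last sum is finite, because $x_\alpha\to\xi$, $M\ge d$ and $\sum\rho_\alpha^d\le C|D|$. Outside a compact set, $G(x_0,\cdot)\le Cg$ by Harnack's inequality. So Lemma \ref{walk}(iii) with $f=\mathbf 1_F$ shows that a.s.\ $|Z_n-\xi|\ge2\varepsilon$ for only finitely many $n$.

Thus there are $N$ linearly independent positive harmonic functions whose representing measures are carried by $\Delta^A(\xi)$. This set therefore has at least $N$ points.
\end{proof}

\begin{proposition}\label{invisible}
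If $D$ is not a visibility domain, then the Martin boundary of some scalar $A\in\A$ is not Euclidean.
\end{proposition}

\begin{proof}
There are $L,\varepsilon$ and finite $L$-chains $\gamma_j$ with ends at least $\varepsilon$ apart and $k(x_0,\gamma_j)\to\infty$. We build a skeleton consisting of a geodesic ray and of sparse branches that end far from one of its cluster points.

Let $p_j$ be a point of $\gamma_j$ nearest to $x_0$ for $k$. Along a subsequence, geodesics from $x_0$ to $p_j$ converge to a geodesic ray. Let $z_n$ be its point at distance $n$ from $x_0$. We call $(z_n)$ the \emph{trunk}. Let $\zeta\in\partial D$ be a Euclidean cluster point of the trunk. One end $y_j$ of $\gamma_j$ satisfies $|y_j-\zeta|\ge\varepsilon/2$.

For $z$ on the geodesic from $x_0$ to $p_j$ and $z'\in\gamma_j$ we have $k(z,z')\ge k(z,p_j)$. Hence $k(z,p_j)+k(p_j,z')\le3k(z,z')$. So this geodesic, followed by $\gamma_j$ up to $y_j$, is a quasi-geodesic with constants independent of $j$. Subdividing steps and erasing loops, we find $L'$ with the following property. For each $m$ and all large $j$ there is an $L'$-chain $\Gamma$, with distinct terms and steps of length at most $1$, that begins with $z_0,\dots,z_m$ and ends at $y_j$.

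Fix such $m,j,\Gamma$ and an integer $J\ge2L'$. Consider walks from $x_0$ with steps of $k$-length at most $1$. A step from a term of the trunk or of $\Gamma$ to the next term of the same sequence costs $1$. Any other step costs $J$. Let $b(x)$ be the least cost of reaching $x$. Then
\[
b(z_n)=n,\qquad |b(x)-b(x')|\le J(1+k(x,x')).
\]

Some cheapest walk to $y_j$ passes through $z_m$. Indeed, suppose that the last visit of a cheapest walk to $\{z_0,\dots,z_m\}$ is at $z_i$ with $i<m$. Let $z'$ be the next term of either sequence that it visits. The steps in between cost $J$ each, and so at least $L'(1+k(z_i,z'))$ in total. Following that sequence from $z_i$ to $z'$ costs no more, and it passes through $z_m$.

This walk visits the trunk for the last time at some $z_n$ with $n\ge m$. Take the rest of the walk as a \emph{branch}, dividing each step of cost $J$ into $J$ steps. Give its points the heights $n+1,\dots,b(y_j)$. These differ from $b$ by at most $J$. So (S1) and (S2) hold for the trunk together with this branch, with constants depending only on $J$. On the branch, $n_\alpha/J-2\le k(x_0,x_\alpha)\le n_\alpha$.

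Repeat the construction for $m=m_1,m_2,\dots$, increasing so fast that two conditions hold. First, $m_{i+1}$ exceeds $4J$ times every height used by earlier branches. Second, there are intervals $[t_i,2t_i]$ containing no height of any branch, with $t_i\to\infty$ and $z_{t_i}\to\zeta$. By the first condition, $k_{\alpha\beta}\asymp|n_\alpha-n_\beta|$ up to an additive constant for points on different branches. So we have a skeleton with two strands: the trunk and the union of the branches.

Let $A$ be given by \eqref{A}, and suppose that its Martin boundary is Euclidean. Let $v$ be a limit from Lemma \ref{limit}, taken along ends $y_j$ that converge to some $\xi\in\partial D$. Then $\xi\ne\zeta$. By Harnack's inequality and $(\nu_o,v_\alpha)\asymp1$, for large $n_\alpha$ we have $v_\alpha\asymp K(\cdot,x_\alpha)$ on $\{k(\cdot,x_\alpha)\ge1\}$. Hence $v\asymp K(\cdot,\xi)$.

For large $i$, Lemma \ref{limit} gives an index $\beta_i$ with height in $[t_i,t_i+R]$ and $V(\beta_i)\ge c$. It belongs to the trunk, so $x_{\beta_i}\to\zeta$. By \eqref{local} and Harnack's inequality, $v\ge cv_{\beta_i}$ on $B_{\beta_i}$. By the maximum principle the same holds on $D$. Letting $i\to\infty$, we get $K(\cdot,\xi)\ge cK(\cdot,\zeta)$. Since $K(\cdot,\xi)$ is minimal, the two kernels are equal. This contradicts $\xi\ne\zeta$.
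\end{proof}

\section{Martin boundary vs Euclidean boundary}\label{s6}

\begin{theorem}\label{count}
Let $D$ be a bounded thick domain, $\xi\in\partial D$ and $N\ge1$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\#\Delta^A(\xi)\ge N$ for some $A\in\A$;
\item[\rm(ii)] $\#\Delta^A(\xi)\ge N$ for some scalar $A\in\A$;
\item[\rm(iii)] there is an $N$-fork at $\xi$.
\end{enumerate}
The implication {\rm(i)$\Rightarrow$(iii)} holds in every bounded domain satisfying \eqref{hardy}.
\end{theorem}

\begin{proof}
Combine Propositions \ref{upper} and \ref{lower}.
\end{proof}

\begin{theorem}\label{euclid}
Let $D$ be a bounded thick domain. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] the Martin boundary of every $A\in\A$ is Euclidean;
\item[\rm(ii)] the Martin boundary of every scalar $A\in\A$ is Euclidean;
\item[\rm(iii)] $D$ is a visibility domain, and there is no $2$-fork at any point of $\partial D$.
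\end{enumerate}
The implication {\rm(iii)$\Rightarrow$(i)} holds in every bounded domain satisfying \eqref{hardy}.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If the Martin boundary of $A$ is Euclidean, then each of its points is its own pole, so $\#\Delta^A(\xi)=1$ for all $\xi$. Hence (ii) implies (iii) by Propositions \ref{lower} and \ref{invisible}.

Assume (iii) and \eqref{hardy}. Let $A\in\A$ and $\xi\in\partial D$. By Proposition \ref{visible}, every limit of $K(\cdot,y)$ as $y\to\xi$ has its representing measure on $\Delta^A(\xi)$. By Proposition \ref{upper}, this set has at most one point. So $K(\cdot,y)$ converges as $y\to\xi$, and the limit is a minimal function with pole $\xi$. Thus the identity extends to a continuous map of $\overline D$ onto the Martin compactification. The map is injective, since functions with different poles are different. By compactness it is a homeomorphism.
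\end{proof}

For the trace operator, only forks at a set of positive harmonic measure matter.

\begin{corollary}\label{trace}
Assume \eqref{hardy} and let $A\in\A$. Suppose that the points at which there is a $2$-fork lie in a Borel set of zero $A$-harmonic measure. Then the Martin exit point of $X$ is a.s.\ a Borel function of its Euclidean exit point. In particular, this holds for all $A\in\A$ if those points form a polar set.
\end{corollary}

\begin{proof}
Let $\mu$ be the representing measure of the constant $1$. The unconditioned path converges in $\overline D$. So, by the zero--one law, $\mu$-a.e.\ minimal point $\eta$ has a pole $\pi(\eta)$. The map $\pi$ is Borel and carries $\mu$ to harmonic measure. By Proposition \ref{upper} it is injective off a $\mu$-null set. Its inverse is Borel by the Lusin--Souslin theorem.
\end{proof}

In this situation the embedding of $L^2(\partial D)$ into $L^2(\partial_MD)$ from \cite{Kl} is onto. The trace of every $H^1$ function is then a function on $\partial D$.

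\begin{remark}
Visibility holds if $\rho(x)\le\psi(k(x_0,x))$ for a decreasing integrable function $\psi$, for instance in John domains. Indeed, an $L$-chain has at most $C(1+R)$ points with $k(x_0,\cdot)\le R$. So a chain that stays outside the $k$-ball of radius $R$ about $x_0$ has Euclidean length at most $C((1+R)\psi(R)+\int_R^\infty\psi)$, which tends to $0$. For thick domains of this kind, $2$-forks are the only obstruction in Theorem \ref{euclid}.
\end{remark}

\begin{example}
Let $0<\varepsilon_n\le1/10$. Remove from $B(0,2)$ the hyperplane $\{x_d=0\}$, except for the holes $B(2^{-n}e_1,\varepsilon_n2^{-n})$, $n\ge1$. The resulting domain is thick. Put $x_n^\pm=\pm2^{-n}e_d$. The function $\log|x|$ is $1$-Lipschitz for $k$, and every curve from $x_n^+$ to $x_n^-$ crosses a hole. With \eqref{qh} this gives
\[
k(x_n^+,x_n^-)\ge c\inf_m\big(|n-m|+\log(1/\varepsilon_m)\big)-C .
\]
So the two sequences form a fork at $0$ whenever $\sum\varepsilon_n^L<\infty$ for some $L$. For example, if $\varepsilon_n=n^{-\delta}/10$ with $\delta>0$ arbitrarily small, then some scalar operator has at least two minimal Martin points over the origin.
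\end{example}

\end{document}
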